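# Tight Bounds on the Price of Anarchy in Markets for Lemons

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the fraction of first-best gains from trade that survives in the worst sequential equilibrium of take-it-or-leave-it bargaining with interdependent values. The guarantees of Durvasula and Roughgarden count only the proposer's profit. We show how to count the receiver's surplus as well. For multiplicative valuations and *aligned* signals, which include every market with a single informed party, the worst-case fraction is exactly
$$\gamma\,\pi^+\bigl(\pi^-+(1-\pi^-)\ln(1-\pi^-)\bigr),\qquad \gamma\approx0.7248,$$
where $\pi^-$ and $\pi^+$ bound the rarity of the most pessimistic seller signal and the most optimistic buyer signal. The formula can fail without alignment. For affine valuations and arbitrary ordered signals, we improve the known bound at all parameter values, with a constant within a factor of two of the best possible. For the random-offerer mechanism, we find the optimal order of dependence on correlation.

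## 1 Introduction

### 1.1 Bilateral Trade with a Common Component

A seller holds an item that a buyer may want. Each values it at $Cx+y$, where $(x,y)$ is a private type and $C$ is a common quality about which each has a private signal. One party names a price, and the other accepts or rejects. Both actions can reveal information about $C$, so there are typically many equilibria.

Durvasula and Roughgarden [DR26] gave a guarantee for all of them. Under the regularity conditions recalled in Section 2, every sequential equilibrium attains at least a fraction
$$\frac{(\pi^-)^2\,\pi^+\sqrt{1+\rho}}{4e}\tag{1}$$
of first-best, whichever party proposes. Here $\rho$ is a lower bound on the correlation of $x$ and $y$. Their representative case has multiplicative valuations ($y=0$) and an uninformed buyer, where (1) reads $(\pi^-)^2/(4e)$.

Their proof passes to a market with independent private values (IPV), in which the seller's worst signal and the buyer's best signal are public. It retains only the proposer's profit in that market.

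### 1.2 The Missing Term: Receiver Surplus

A deviation argument protects the proposer but says nothing about the receiver. The following example shows why the receiver's surplus can nevertheless be counted.

**Example 1.1 (Exponential Types).**

**The setup:** Values are $Ca$, with $a$ standard exponential. The seller proposes to an uninformed buyer, and expected quality given her worst signal is $1$. We consider only sellers with that signal.

**The IPV benchmark:** If the signal were public, type $k$ would ask $k+1$, earn $e^{-1-k}$, and leave the buyer the same amount. Average profit would be $1/(2e)$, and gains from trade would be $1/e$.

**An arbitrary equilibrium:** Type $k$ still earns some $V(k)\ge e^{-1-k}$. However, she may pool with sellers of better items at a high price that is rarely accepted, leaving the buyer almost nothing.

**Equilibrium gains from trade:** By the envelope theorem, she trades with probability $-V'(k)$. By memorylessness, the buyer's surplus is at least this probability. The two payoffs therefore total at least
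$$\int_0^\infty\bigl(V(k)-V'(k)\bigr)e^{-k}\,dk=V(0)\ge 1/e.$$
Whatever pooling takes from the buyer reappears as profit of other seller types.

### 1.3 Proof Approach

**A surplus inequality.** We extend Example 1.1 to every log-concave density. The role of the type $k=0$ is played by a probability measure on types, whose existence is a consequence of log-concavity.

**A lossless reduction.** An informed receiver presents the proposer with several demand curves at once. Under alignment, we show that the most favorable curve by itself supports the IPV profit. The surplus inequality then recovers all of the IPV market's equilibrium gains from trade.

**The extremal market.** Finally, we identify the worst distributions of quality and of types. These are an exponential and a truncated exponential.

### 1.4 Summary of Results

Let $L(s):=s+(1-s)\ln(1-s)$, with $L(1)=1$. On $[0,1]$ it lies between $s^2/2$ and $s^2$.

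**Informal Theorem 1:** *For multiplicative valuations and aligned signals, the worst-case fraction of first-best is exactly $\gamma\pi^+L(\pi^-)$ for either proposer, where $\gamma\approx0.7248$ is explicit.*

This is Theorem 4.1. Alignment is automatic when only one party is informed, so it settles the representative case of [DR26]. It improves their bound there by a factor between $3.9$ and $7.9$. A factor $e\gamma\approx1.97$ comes from the new reduction, and the rest from sharper treatment of the benchmark. Appendix A shows that the formula is false for general two-sided signals.

**Informal Theorem 2:** *Under exactly the assumptions of (1), every equilibrium attains a fraction at least*
$$\frac{\sqrt3}{4e}\,(\pi^-)^2\pi^+\sqrt{1-\min(\rho,0)^2}.$$
*No constant larger than $\sqrt3/(2e)$ is valid.*

This is Theorem 5.1. It exceeds (1) by a factor $\sqrt{3(1-\rho)}$ for $\rho\le0$, and $\sqrt{3/(1+\rho)}$ for $\rho>0$.

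**Informal Theorem 3:** *For the random-offerer mechanism with log-concave marginals, the worst-case fraction has order $(\pi^-)^2\pi^+(1+\rho)/\ln\frac1{1+\rho}$ as $\rho\to-1$.*

This is Theorem 6.1. The dependence obtained in [DR26] is $(1+\rho)^{3/2}$.

We do not determine the exact constant for unaligned signals or for general affine valuations.

### 1.5 Related Work

**Markets for lemons.** The adverse selection problem is Akerlof's [Ake70]. Our model, the auxiliary IPV market, and the deviation argument come from [DR26]. Their examples with rare signals and with negative correlation are the templates for our matching instances. Shneyerov and Xu [SX13] show that signaling raises prices in separating equilibria. Kartik and Zhong [KZ26] characterize the payoffs attainable as the information structure varies.

**Gains from trade with private values.** When the buyer has a monotone hazard rate, seller pricing attains $1/e$ of first-best [BM16], and Fei [Fei22] found the tight constant $1/(e-1)$. Anderson and Renault [AR03] bound deadweight loss through the curvature of demand. Our constant $\gamma$ is the analogue of Fei's for identical log-concave densities, and our comparison with a tangent exponential is in the spirit of his proof. Bei, Wu, and Zhou [BWZ26] prove the $1/e$ guarantee for the random offerer on which Section 6 relies. Our envelope calculations follow Myerson [Mye81].

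## 2 Model

### 2.1 Types, Valuations, and Signals

The traders' types $(x,y)$ are i.i.d. with $x\ge0$, and a trader's value is $Cx+y$. The seller observes a signal $i$ and the buyer a signal $j$. The triple $(C,i,j)$ is independent of the types. Signal spaces are finite, and all signal pairs have positive probability.

Signals are ordered so that the *forecast* $m(i,j):=\mathbb E[C\mid i,j]$ is nondecreasing in each argument. Let $\sigma^-$ be the least seller signal and $\sigma^+$ the greatest buyer signal. Put
$$d:=m(\sigma^-,\sigma^+),\qquad \pi^*:=\Pr[\sigma^-,\sigma^+],\qquad \mu:=\mathbb E[C].$$

**Definition 2.1 ([DR26]).** An instance is *$(\pi^-,\pi^+,\rho)$-admissible* if:

1. $C\ge0$ is dominated in convex order by an exponential variable of mean $\mu>0$.
2. $\Pr[\sigma^-\mid j]\ge\pi^->0$ for all $j$, and $\Pr[\sigma^+\mid i]\ge\pi^+>0$ for all $i$.
3. $(x,y)$ has a log-concave density, or one coordinate is constant and the other has a log-concave density.
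4. $\operatorname{Corr}(x,y)\ge\rho>-1$, with $\rho=0$ if a coordinate is constant.

An instance is *multiplicative* if $y=0$, in which case we write $a$ for $x$.

**Definition 2.2 (Aligned signals).** Signals are *$S$-aligned* if, whenever $i\le i'$ and $j\le j'$,
$$\Pr[i,j]\Pr[i',j']\ge\Pr[i,j']\Pr[i',j]\quad\text{and}\quad m(i,j)\,m(i',j')\ge m(i,j')\,m(i',j).$$
They are *$B$-aligned* if the first inequality holds and the second is reversed.

The first inequality is affiliation [MW82]. Both kinds of alignment hold if one party is uninformed. Both also hold if $C$ is a product of two independent positive factors and each trader learns only about her own factor.

### 2.2 Sequential Equilibria

The proposer $P\in\{S,B\}$ quotes a price from a finite menu or exits. The receiver then accepts or rejects. In a *sequential equilibrium*, both best respond.

The receiver's belief at a quote $q$ follows Bayes' rule from the likelihoods $\ell_q(\cdot)$ with which the proposer's signals produce $q$. At unused quotes, it is the limit of Bayes' rule along positive likelihoods converging to $\ell$. This sequence is the same for all receiver signals.

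Let $\mathrm{FB}$ denote first-best gains from trade. A sequence of menus is *fine* if its mesh tends to zero on every bounded interval. As in [DR26], $W_P^-$ is the infimum, over fine sequences, of the lower limit of the worst equilibrium's gains from trade divided by $\mathrm{FB}$. We write $W^-_{P^*}$ when a public fair coin selects the proposer.

### 2.3 The Belief-Robust Market

For i.i.d. $Z,Z'$, let $\Gamma(Z):=\mathbb E(Z-Z')_+$. If $Z$ has a log-concave density, let $\mathrm{EQ}_P(Z)$ be the gains from trade when these are the traders' private values and $P$ posts her optimal real price. Reflection gives $\mathrm{EQ}_B(Z)=\mathrm{EQ}_S(-Z)$.

The *belief-robust market* has i.i.d. values distributed as $\hat v:=dx+y$. Its first-best is $R:=\Gamma(\hat v)$.

Sections 5 and 6 use two known results. First, every admissible instance satisfies
$$W_P^-\ge \frac{\pi^*}{e}\cdot\frac{R}{\mathrm{FB}}\tag{2}$$
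[DR26, Theorem 5.1 and the proof of Theorem 6.1]. For $P^*$, inequality (2) holds without log-concavity [DR26, proof of Theorem 6.4, using BWZ26]. Second, writing $\operatorname{sd}$ for standard deviation,
$$\operatorname{sd}(Z)/2\le\Gamma(Z)\le\operatorname{sd}(Z)/\sqrt3.\tag{3}$$
The left inequality holds for log-concave $Z$ [DR26, Lemma 4.4]. The right one holds for every $Z$, with equality for the uniform distribution [Gla62].

## 3 A Lossless Reduction to an IPV Market

**Theorem 3.1.** *Consider a multiplicative instance with positive forecasts and a log-concave type density. If its signals are $P$-aligned, then*
$$W_P^-\ge\pi^*\,\frac{\mathrm{EQ}_P(\hat v)}{\mathrm{FB}}.$$

We first prove an inequality about IPV markets, and then apply it to each proposer.

### 3.1 The Surplus Inequality

Let $a$ have a log-concave density $f$, positive on $(\underline a,\bar a)\subseteq\mathbb R$. Its distribution function $F$ and survival function $\bar F$ are log-concave. Hence $g:=\bar F/f$ is nonincreasing, and
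$$\xi:=1+g'=-\bar Ff'/f^2\le1.$$
The functions we differentiate are locally Lipschitz, and derivatives are taken almost everywhere.

A seller with cost $k\in(\underline a,\bar a)$ has a unique optimal price $p(k)$, which solves $p-k=g(p)$. Write $\Delta(k):=p(k)-k$ for her markup, and set $p=\infty$ beyond $\bar a$. By the envelope theorem, her profit is $u(k)=\int_k^\infty\bar F(p(s))\,ds$. With $H(t):=\mathbb E(a-t)_+$, we have
$$\mathrm{EQ}_S(a)=\mathbb E\bigl[u(a)+H(p(a))\bigr].$$

**Lemma 3.2.** *There is a probability measure $\nu$ on the support of $a$, with $\int u\,d\nu<\infty$, that has the following property. For every measurable $t(\cdot)$ with values in $(-\infty,\infty]$, the function $V(k):=\int_k^\infty\bar F(t(s))\,ds$ satisfies*
$$\mathbb E\bigl[V(a)+H(t(a))\bigr]\ge\mathrm{EQ}_S(a)+\int(V-u)\,d\nu.$$

*Proof.* Define $N:=F+\Delta f$ on $(\underline a,\bar a)$, extended by $0$ on the left and $1$ on the right. Evaluate $\xi$ at $p=p(k)$. Then $p'=1/(2-\xi)$, and log-concavity gives $f'(k)/f(k)\ge f'(p)/f(p)=-\xi/\Delta$. Therefore
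$$\frac{N'}{f}=p'+\Delta\frac{f'}{f}\ge\frac1{2-\xi}-\xi=\frac{(1-\xi)^2}{2-\xi}\ge0.$$
Since $0\le\Delta f\le gf=\bar F$, we have $0\le N\le1$, and $N\to1$ at $\bar a$. If $\underline a=-\infty$, then $N\to0$ there, because $|\Delta'|\le1$ and $f$ decays exponentially. So $N$ agrees almost everywhere with the distribution function of a probability measure $\nu$.

The function $\bar F-\Delta(k)f$ is nonnegative to the left of $p(k)$ and nonpositive to its right. Integrating it from $t$ to $p(k)$ gives
$$H(t)-H(p(k))\ge\Delta(k)\bigl(\bar F(t)-\bar F(p(k))\bigr).$$
By Fubini's theorem, applied twice,
$$\mathbb E\bigl[V(a)+H(t(a))\bigr]-\mathrm{EQ}_S(a)\ge\int\bigl(\bar F(t(k))-\bar F(p(k))\bigr)N(k)\,dk=\int(V-u)\,d\nu.$$
The same calculation gives $\int u\,d\nu=2\,\mathbb E[u(a)]<\infty$. ∎

### 3.2 The Seller Proposes

Fix a menu and an equilibrium. Let $M_j(q)$ be the forecast of a buyer with signal $j$ at quote $q$, abbreviated $M_+(q)$ for $j=\sigma^+$. Define
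$$b_j:=m(\sigma^-,j)/d\le1,\qquad w_j:=\Pr[\sigma^-,j]\,m(\sigma^-,j).$$
Thus $w_{\sigma^+}=\pi^*d$. We claim that
$$b_jd\le M_j(q)\le b_jM_+(q).\tag{4}$$

The left inequality follows from the ordering of signals. For the right one, alignment gives $m(i,j)\le b_j\,m(i,\sigma^+)$, and this upper bound is nondecreasing in $i$. By affiliation, the posterior on $i$ given $\sigma^+$ stochastically dominates the posterior given $j$, for any common likelihood. The comparison survives the limit that defines off-path beliefs.

Consider a seller with signal $\sigma^-$ and type $k>0$. She never quotes $q\le0$. Her payoff from $q>0$, multiplied by $\Pr[\sigma^-]$, is
$$\sum_jw_j\,\bar F\!\left(\frac q{M_j(q)}\right)\left(\frac q{b_jd}-k\right).\tag{5}$$
Let $\Pi(k)$ be the maximum of (5) over the menu and exit. It is convex and piecewise linear, and it vanishes for large $k$. Let $A:=-\Pi'$, and set
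$$D(t):=\sum_jw_j\bar F(t/b_j),\qquad t(k):=\sup\{t\ge0:D(t)\ge A(k)\}.$$
Then $t(\cdot)$ is nondecreasing and $D(t(k))=A(k)$. With $V$ as in Lemma 3.2,
$$\Pi(k)=\int_k^\infty D(t(s))\,ds\ge\pi^*d\,V(k).\tag{6}$$

Away from the finitely many kinks of $\Pi$, every optimal quote $q$ has slope $-A(k)$ in (5). By (4), $A(k)\le D(q/M_+(q))$, and so
$$q/M_+(q)\le t(k).\tag{7}$$

**Lemma 3.3.** *If $q>0$ is on the menu and $\tau=q/d$, then $V(k)\ge\bar F(\tau)(\tau-k)$ for all $k\ge0$.*

*Proof.* Suppose the inequality fails at $k$. The left side minus the right side has derivative $\bar F(\tau)-\bar F(t(k))$, which is nonpositive while $t(k)<\tau$. Increasing $k$ if necessary, we may assume that $t(s)\ge\tau$ for all $s>k$. Failure also forces $\bar F(\tau)>0$ and $\tau>k$.

Concavity of $\ln\bar F$ and $b_j\le1$ give, for $t\ge\tau$,
$$\bar F(t/b_j)\le\bar F(\tau/b_j)\,\bar F(t)/\bar F(\tau).$$
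Hence $\Pi(k)\le D(\tau)V(k)/\bar F(\tau)<D(\tau)(\tau-k)$. But by (4) and (5), quoting $q$ earns at least $D(\tau)(\tau-k)$, a contradiction. ∎

*Proof of Theorem 3.1 for $P=S$.* Buyers with signal $\sigma^+$ have total ex-ante utility
$$\sum_q\Pr[q,\sigma^+]\,M_+(q)\,H\!\left(\frac q{M_+(q)}\right).$$
By Bayes' rule,
$$\Pr[q,\sigma^+]\,M_+(q)=\sum_i\ell_q(i)\Pr[i,\sigma^+]\,m(i,\sigma^+)\ge\ell_q(\sigma^-)\,\pi^*d.$$
So by (7), their utility is at least $\pi^*d\,\mathbb E[H(t(a))]$. By (6), sellers with signal $\sigma^-$ earn at least $\pi^*d\,\mathbb E[V(a)]$. All other traders have nonnegative expected utility.

Let $u_Q(k)$ be the maximum of $0$ and the lower bounds in Lemma 3.3. By Lemma 3.2, gains from trade are at least
$$\pi^*d\left(\mathrm{EQ}_S(a)-\int(u-u_Q)\,d\nu\right).$$
This bound does not depend on the equilibrium. Along fine menus, $0\le u_Q\le u$ and $u_Q\to u$ pointwise, so the integral tends to zero. Finally, $d\,\mathrm{EQ}_S(a)=\mathrm{EQ}_S(\hat v)$. ∎

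### 3.3 The Buyer Proposes

*Proof of Theorem 3.1 for $P=B$.* Now let
$$b_i:=m(i,\sigma^+)/d\ge1,\qquad w_i:=\Pr[i,\sigma^+]\,m(i,\sigma^+).$$
Let $M_i(q)$ be the seller's forecast, abbreviated $M_-(q)$ for $i=\sigma^-$. Alignment gives $m(i,j)\ge b_i\,m(\sigma^-,j)$. The argument for (4) then yields $b_iM_-(q)\le M_i(q)\le b_id$.

A buyer with signal $\sigma^+$ and type $k$ has scaled payoff
$$\sum_iw_i\,F\!\left(\frac q{M_i(q)}\right)\left(k-\frac q{b_id}\right).$$
Let $\Pi(k)$ be its maximum over the menu and exit, so that $\Pi(0)=0$. Define
$$D(t):=\sum_iw_iF(t/b_i),\qquad t(k):=\inf\{t\ge0:D(t)\ge\Pi'(k)\},\qquad V(k):=\int_0^kF(t(s))\,ds.$$
As before, $t(\cdot)$ is nondecreasing and $\Pi(k)=\int_0^kD(t(s))\,ds\ge\pi^*d\,V(k)$. Optimal positive quotes satisfy $q/M_-(q)\ge t(k)$, and $t(k)=0$ if exit is optimal. The same use of Bayes' rule shows that sellers with signal $\sigma^-$ have utility at least $\pi^*d\,\mathbb E(t(a)-a')_+$, where $a'$ is an independent type.

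It remains to prove the analogue of Lemma 3.3, namely $V(k)\ge F(\tau)(k-\tau)$ whenever $\tau d>0$ is on the menu. Suppose it fails at $k$. Decreasing $k$ if necessary, we may assume that $t(s)\le\tau$ for all $s<k$. Then $k>\tau$, and $\phi(s):=F(t(s))/F(\tau)\in[0,1]$ satisfies $\int_0^k(1-\phi)>\tau$.

Concavity of $\ln F$, followed by Bernoulli's inequality, gives
$$F(t(s)/b_i)\le F(\tau/b_i)\,\phi(s)^{1/b_i}\le F(\tau/b_i)\left(1-\frac{1-\phi(s)}{b_i}\right).$$
Integrating, we get $\Pi(k)<\sum_iw_iF(\tau/b_i)(k-\tau/b_i)$. The right side is at most the payoff from quoting $\tau d$, a contradiction.

Now apply Lemma 3.2 to $-a$ with threshold function $k\mapsto-t(-k)$, taking $t=0$ on the negative axis. Pass to fine menus as before. ∎

## 4 The Exact Price of Anarchy

Define $\gamma:=\inf\mathrm{EQ}_S(Z)/\Gamma(Z)$, where $Z$ ranges over variables with a log-concave density.

**Theorem 4.1.** *Let $\pi^-,\pi^+\in(0,1]$ and $P\in\{S,B\}$. Over all $(\pi^-,\pi^+,0)$-admissible multiplicative instances with $P$-aligned signals,*
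$$\inf W_P^-=\gamma\,\pi^+L(\pi^-).$$

We need three lemmas. The first sharpens Lemma 4.3 of [DR26] by retaining the exact Lorenz curve $L$ of the exponential distribution. Write $\delta:=L(\pi^-)/\pi^-$.

**Lemma 4.2.** *Every admissible instance has positive forecasts, $d\ge\delta\mu$, and $\pi^*\ge\pi^-\pi^+$.*

*Proof.* For an event $E$ of probability $s<1$ and any $t\ge0$, convex order gives
$$\mathbb E[C\mathbf 1_E]\ge ts-\mathbb E(t-C)_+\ge ts-\bigl(t-\mu+\mu e^{-t/\mu}\bigr).$$
At $t=-\mu\ln(1-s)$, the right side equals $\mu L(s)$. The bound $\mathbb E[C\mathbf 1_E]\ge\mu L(s)$ is trivial for $s=1$. In particular, forecasts are positive.

The ratio $L(s)/s=\sum_{n\ge1}s^n/(n(n+1))$ is increasing, and $\Pr[\sigma^-]\ge\pi^-$. Hence $d\ge\mathbb E[C\mid\sigma^-]\ge\delta\mu$. Finally, $\pi^*=\Pr[\sigma^-]\Pr[\sigma^+\mid\sigma^-]\ge\pi^-\pi^+$. ∎

The second lemma, proved in Appendix B, identifies $\gamma$. For $z\in(0,1)$, let $T=T(z):=z-\ln(1-z)$, and let $\zeta_z$ be a standard exponential variable conditioned on $[0,T]$. Put
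$$\Theta(z):=e^{T}\left(\frac1{1-z}-T\right)-1-\int_0^z\frac{e^s}{1-s}\,ds.$$

**Lemma 4.3.** *The infimum defining $\gamma$ is attained by some $\zeta_z$. Moreover,*
$$\gamma=\min_{0<z<1}\frac{\Theta(z)}{\tfrac12(e^{2T}-1)-Te^T},\qquad 0.724\le\gamma<0.725.$$

Numerically, $\gamma\approx0.7248$. The third lemma supplies the matching instances here and in Sections 5 and 6.

**Lemma 4.4.** *Fix $\pi^-$ and $\pi^+$. There are signals about a standard exponential $C$ that satisfy condition 2 of Definition 2.1, are aligned for both proposers, and have $\pi^*=\pi^-\pi^+$ and $d$ arbitrarily close to $\delta$.*

*Given such signals and any bounded $(x,y)$, use the types $(x+M,y)$ with $M$ large. Then for either proposer, $W_P^-\le\pi^-\pi^+R/\mathrm{FB}$. If $\hat v$ has a log-concave density, then $W_P^-\le\pi^-\pi^+\mathrm{EQ}_P(\hat v)/\mathrm{FB}$. None of $R$, $\mathrm{EQ}_P(\hat v)$, and $\mathrm{FB}$ depends on $M$.*

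*Proof.* The seller learns whether $C$ lies in its lowest $\pi^-$ quantile, so that $\mathbb E[C\mid\sigma^-]=\delta$. Choose a bounded function $\psi(C)$ with
$$\mathbb E[\psi\mid i]=0,\qquad \mathbb E[C\psi\mid i]=\mathbb E[C\mid i].$$
On each seller signal, a multiple of the sign of $C$ minus its conditional median will do.

The buyer has two signals and receives $\sigma^+$ with probability $\pi^++\epsilon\psi(C)$, for small $\epsilon>0$. The traders' signals are then independent. The forecast $m(i,j)$ is $\mathbb E[C\mid i]$ times either $1+\epsilon/\pi^+$ or $1-\epsilon/(1-\pi^+)$, so alignment holds. A party whose rarity parameter equals $1$ is simply uninformed.

Every expected value lies within a constant $K$ of $M$ times the relevant forecast. Changing one signal moves the forecast by at least some $\eta>0$.

Let the seller propose, and let the buyer attribute every quote to $\sigma^-$. These beliefs are consistent if high-signal sellers exit and tremble much less often than low-signal sellers. For large $M$, the high-signal seller loses on every accepted quote, so she does exit.

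Now consider the low-signal seller. A quote that a pessimistic buyer might accept gains at most $2K$ against such a buyer. It is also accepted by every optimistic buyer, at a loss of at least $\eta M-2K$. For large $M$, such quotes are unprofitable. At all other quotes, her payoff is $\pi^+$ times her payoff in the belief-robust market.

We thus have an equilibrium in which trade occurs only at $(\sigma^-,\sigma^+)$, and occurs there as in the belief-robust market. In the log-concave case, optimal menu prices converge to $p(k)$ along fine menus, so the gains converge to $\pi^*\mathrm{EQ}_S(\hat v)$.

When the buyer proposes, the seller attributes every quote to $\sigma^+$, and the argument is symmetric. ∎

*Proof of Theorem 4.1.* In a multiplicative instance, $\mathrm{FB}=\mu\Gamma(a)$. Theorem 3.1 and Lemma 4.2 give
$$W_P^-\ge\gamma\,\pi^*d/\mu\ge\gamma\,\pi^+L(\pi^-).$$
For the converse, let $\zeta_z$ attain $\gamma$. Apply Lemma 4.4 with $a=M+\zeta_z$ if $P=S$, and with $a=M-\zeta_z$ if $P=B$. This gives $W_P^-\le\gamma\pi^-\pi^+d$, with $d$ arbitrarily close to $\delta$. ∎

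## 5 Affine Valuations

We now drop alignment and allow general affine valuations. Let $\chi:=\sqrt{1-\min(\rho,0)^2}$.

**Theorem 5.1.** *For every admissible instance and $P\in\{S,B\}$,*
$$W_P^-\ge\frac{\sqrt3}{2e}\cdot\frac{\pi^+L(\pi^-)\,\chi}{\delta+e^{-\delta}}\ge\frac{\sqrt3}{4e}\,(\pi^-)^2\pi^+\chi.$$
*For all $\pi^-,\pi^+$ and all $\rho\le0$, the infimum of $W_P^-$ is at most $2\pi^+L(\pi^-)\chi$. The constant $\sqrt3/(4e)$ cannot be replaced by any number larger than $\sqrt3/(2e)$.*

*Proof.* Completing the square in $\operatorname{Var}(dx+y)$ in either variable gives
$$\operatorname{sd}(\hat v)\ge\chi\max\bigl(d\operatorname{sd}(x),\operatorname{sd}(y)\bigr).$$
For $0\le c\le d$, the variable $cx+y$ is a convex combination of $y$ and $\hat v$. For $c\ge d$, it is $c/d$ times a convex combination of $dx$ and $\hat v$. Hence
$$\operatorname{sd}(cx+y)\le\max(1,c/d)\operatorname{sd}(\hat v)/\chi.$$
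Convex order and $d\ge\delta\mu$ give $\mathbb E\max(1,C/d)\le1+e^{-\delta}/\delta$. Applying both halves of (3),
$$\frac R{\mathrm{FB}}\ge\frac{\sqrt3}2\cdot\frac{\chi\,\delta}{\delta+e^{-\delta}}.$$
Together with (2), this proves the first inequality.

For the second, note that $t/(t+e^{-t})$ is increasing and that $\delta\ge t_0:=\pi^-/2+(\pi^-)^2/6$. Since $t_0\le2\pi^-/3$, we have
$$t_0+e^{-t_0}\le1+t_0^2/2\le1+\pi^-/3.$$
So $\delta/(\delta+e^{-\delta})\ge\pi^-/2$.

For the upper bounds, let $\rho\le0$ and use Lemma 4.4. Let $Z$ be a multiple of $\zeta_z$ with standard deviation $\chi$, positive if $P=S$ and negative if $P=B$. Let $y$ be independent of $Z$ and uniform with standard deviation $|\rho|$. Set $x=(Z-y)/d$. Then $(x,y)$ is log-concave with correlation $\rho$, and $\hat v$ is a translate of $Z$. As $z\to1$, the formulas of Appendix B give $\mathrm{EQ}_P(Z)\to\chi/e$.

We have $Cx+y=(C/d)Z+(1-C/d)y$, whose standard deviation given $C$ is at least $(C/d-1)_+$. So (3) gives $\mathrm{FB}\ge e^{-d}/(2d)$. In the limit,
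$$W_P^-\le2e^{\delta-1}\pi^+L(\pi^-)\chi\le2\pi^+L(\pi^-)\chi.$$

Averaging out $Z$ with Jensen's inequality also gives $\mathrm{FB}\ge(1/d-1)|\rho|/\sqrt3$. For $\pi^-<1$ and $\rho<0$, in the limit,
$$W_P^-\le\frac{\sqrt3}e\cdot\frac{\pi^-\pi^+\chi\,\delta}{(1-\delta)|\rho|}.$$
As $\pi^-\to0$ and $\rho\to-1$, this is asymptotic to $\frac{\sqrt3}{2e}(\pi^-)^2\pi^+\chi$. ∎

## 6 The Random-Offerer Mechanism

In this section, condition 3 of Definition 2.1 is weakened: $x$ and $y$ need only have log-concave marginals. For this class, Theorem 6.4 of [DR26] gives the bound $(\pi^-)^2\pi^+(1+\rho)^{3/2}/(8\sqrt3\,e)$. We extend their fourth-moment argument to all moments, and show that the result has the right order.

**Theorem 6.1.** *For every such instance and every integer $n\ge1$,*
$$W^-_{P^*}\ge\frac{\sqrt3}{4e}\,(\pi^-)^2\pi^+(1+\rho)\left(\frac{1+\rho}{(n+2)!}\right)^{1/n}.$$
*As $\rho\to-1$, the infimum of $W^-_{P^*}$ is within absolute constant factors of*
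$$(\pi^-)^2\pi^+\,\frac{1+\rho}{\ln\frac1{1+\rho}}.$$

The choice $n=2$ already improves on [DR26] for every $\rho$.

*Proof.* Let $X,Y$ be the differences between the two traders' type coordinates. Put $D:=dX+Y$ and $s:=d\operatorname{sd}(x)+\operatorname{sd}(y)$. The correlation bound gives $\mathbb E D^2\ge(1+\rho)s^2$.

If $U\ge0$ has a nondecreasing hazard rate, then $(\mathbb E U^r/r!)^{1/r}$ is nonincreasing in $r$ [BMP63]. This applies to $|X|$ and $|Y|$, whose densities are log-concave. With Minkowski's inequality, it gives $\mathbb E|D|^{n+2}\le(n+2)!\,s^{n+2}$. By Hölder's inequality,
$$2R=\mathbb E|D|\ge\frac{(\mathbb E D^2)^{1+1/n}}{(\mathbb E|D|^{n+2})^{1/n}}\ge s(1+\rho)\left(\frac{1+\rho}{(n+2)!}\right)^{1/n}.$$
By (3) and $d\ge\mu\pi^-/2$,
$$\mathrm{FB}\le\frac{\mu\operatorname{sd}(x)+\operatorname{sd}(y)}{\sqrt3}\le\frac{2s}{\sqrt3\,\pi^-}.$$
Now (2) proves the stated inequality. For the lower bound on the order, take $n=1+\lfloor\ln\frac1{1+\rho}\rfloor$. Then $(1+\rho)^{1/n}\ge1/e$ and $((n+2)!)^{1/n}\le n+5$.

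For the upper bound, let $\zeta$ be a standard exponential conditioned on $[0,t]$, with $t$ large. Obtain $\zeta'$ from $\zeta$ by exchanging the top and bottom quantile blocks of mass $e^{-t}$. The two variables have the same law. They differ with probability $2e^{-t}$, and then by an amount in $[t-1,t]$.

Use Lemma 4.4 with $x=\zeta$ and $y=-d\zeta'$. Then
$$1+\rho=\frac{\mathbb E(\zeta-\zeta')^2}{2\operatorname{Var}\zeta}\sim t^2e^{-t},\qquad R\le2dte^{-t}.$$
Also $\mathrm{FB}\ge\mathbb E|C-d|\,\Gamma(\zeta)-R$, which is bounded away from zero because $\mathbb E|C-d|\ge\ln2$. Since $d=O(\pi^-)$, both proposers have equilibria attaining only a fraction $O((\pi^-)^2\pi^+te^{-t})$. Finally, $te^{-t}\sim(1+\rho)/\ln\frac1{1+\rho}$. ∎

## Appendix A: Necessity of Aligned Signals

We give an admissible multiplicative instance with $W_S^-<0.723\,\pi^+L(\pi^-)$. Since $\gamma\ge0.724$, Theorem 4.1 does not extend to all ordered signals. In the example, a high pooled price is supported by buyers who rarely accept it and gain almost nothing when they do.

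**Example A.1.**

**The setup:** Let $\zeta=\zeta_{0.88}$, and let $F,\bar F,H,u,p(\cdot)$ refer to $\zeta$. Then $T\approx3.0003$, $\Gamma(\zeta)>0.3869$, and $u(0)<0.3381$. Types are $a=M+\zeta$.

We choose $\epsilon$ small, then $\tau$ small, then $M$ large. Write forecasts as $1+\kappa/M$, and measure quotes and values relative to $M$. Type $M+k$ then has value $\kappa+k(1+\kappa/M)$.

**The information structure:** Each party has signals $1<2<3$, and $C=m(i,j)$. The buyer's signals have probabilities $1-2\tau,\tau,\tau$. The first two seller signals are as follows.

| | $j=1$ | $j=2$ | $j=3$ |
|---|---|---|---|
| $\Pr[1,j]$ | $(1-2\tau)/5$ | $\tau/5$ | $\tau/5$ |
| $\kappa(1,j)$ | $-T-T/\tau$ | $-T$ | $0$ |
| $\Pr[2,j]$ | $\eta\tau/5$ | $w\tau/5$ | $\eta\tau/5$ |
| $\kappa(2,j)$ | $-T/\tau$ | $\kappa^*$ | $T$ |

The parameters $\eta$ (of order $\epsilon$), $w\approx3.45$, and $\kappa^*\approx1.2$ are fixed below. Seller signal 3 takes the remaining probability and has forecasts $m_3+j/M$. The rarity conditions hold with $\pi^-=1/5$ and $\pi^+=\tau(1-\eta/4)$.

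In the limit, $C$ equals $1$ with probability $1/5$ and $m_3$ otherwise. Choose $m_3>1$ so that $1/(5\mu)$ slightly exceeds $L(1/5)$. The limiting Lorenz curve then lies strictly above $L$ on $(0,1)$. The same holds near the limit, because $C$ stays in a compact subset of $(0,\infty)$. This gives the required convex order [SS07, Section 3.A].

**An equilibrium:** The pooled quote is $p^*=1.3+\epsilon$. Buyers attribute every other quote to seller signal 1. At $p^*$, they behave as follows:

- Signal 3 accepts when $\zeta>1.3$.
- Signal 2 accepts when $\zeta>t_2$, where $\bar F(t_2)=0.008$, so $t_2\approx2.8581$.
- Signal 1 rejects.

Measure payoffs in units of $\tau/5$. A signal-1 seller who pools earns
$$\bar F(1.3)(p^*-k)+0.008\bigl(p^*+T-k(1-T/M)\bigr)\approx0.33916-0.24243\,k.$$
This exceeds the convex function $u(k)$ exactly on $[0,k_1)$, where $k_1\approx0.9883$. These types pool, and the others post their best IPV quote or exit. We use fine menus containing $p^*$ and $p(k_1)$, so the cutoff is the same on every menu. Signal-2 sellers pool when $k<0.1$ and otherwise exit. Signal-3 sellers exit.

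The buyers' thresholds are optimal if their forecasts at $p^*$ are given by $\kappa_3=\epsilon/(1+1.3/M)$ and $\kappa_2=(p^*-t_2)/(1+t_2/M)$. Bayes' rule and the indifference of the marginal signal-2 seller require
$$\frac{\eta F(0.1)}{F(k_1)}=\frac{\kappa_3}{T-\kappa_3},\qquad\frac{wF(0.1)}{F(k_1)}=\frac{\kappa_2+T}{\kappa^*-\kappa_2},$$
$$0.008\,w\bigl(p^*-\kappa^*-0.1(1+\kappa^*/M)\bigr)+\eta\bar F(1.3)\bigl(p^*-T-0.1(1+T/M)\bigr)=0.$$
The first equation determines $\eta$. Substituting the second into the third gives a linear equation for $\kappa^*$. In the limit, $\kappa^*=1.2$ and $w\approx3.45$.

**Deviations:** Signal-3 sellers lose on every trade, and signal-2 sellers gain on no trade outside the pool. At a quote $p\ge0$ outside the pool, only signal-3 buyers accept, so a signal-1 seller gets her IPV payoff.

At a quote $p<0$, she loses at least $|p|$ to signal-3 buyers. Signal-2 buyers are profitable only if $p>-T$, and then yield at most $T\bar F(p+T)\le|p|$ by convexity of $\bar F$. Signal-1 buyers accept only if $p\le-T/\tau$, and then yield at most $T/\tau\le|p|$. These two cases are disjoint, so no deviation is profitable.

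**Equilibrium gains from trade:** In the limit, the formulas of Appendix B give the following contributions.

| Contribution | Upper bound |
|---|---|
| Profit of pooled signal-1 sellers | $0.1578$ |
| Surplus of signal-3 buyers at $p^*$, namely $F(k_1)H(1.3)$ | $0.0961$ |
| Gains from trade of types above $k_1$ | $0.0248$ |
| Surplus of signal-2 buyers, namely $(F(k_1)+wF(0.1))H(t_2)$ | $0.0006$ |
| Profit of signal-2 sellers | $0.0003$ |

The total is at most $0.2796$, and $0.2796/0.3869<0.7227$. The limiting fraction of first-best is therefore below $0.7227\,\tau/(5\mu)$. For suitable parameters, this is less than $0.723\,\pi^+L(\pi^-)$.

## Appendix B: Proof of Lemma 4.3

We use the notation of Section 3.1.

**Step 1: Truncated exponentials.** For $\zeta_z$, put $c:=1/(e^T-1)$, so that $f=\bar F+c$. By the first-order condition, the seller with markup $s\in(0,z)$ has cost $k=T(z)-T(s)$, and $\bar F(k)=c(e^{T(s)}-1)$. She earns $cs^2/(1-s)$ and leaves the buyer $c\bigl(\frac s{1-s}+\ln(1-s)\bigr)$. Integrating, we find
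$$\mathrm{EQ}_S(\zeta_z)=c^2\Theta(z),\qquad\Gamma(\zeta_z)=c^2\left(\tfrac12(e^{2T}-1)-Te^T\right).$$
The first formula can be checked by differentiating $\Theta$. At $z=0.88$ the ratio is $0.72482\ldots$, so $\gamma<0.725$.

**Step 2: A bound for each seller type.** Let $f$ be any log-concave density, and let $G(k):=\mathbb E[(a-k)\mathbf 1_{a>p(k)}]$. Put $z:=\xi(p(k))\le1$, computed with the right derivative. The function $\hat f(s):=f(p+\Delta s)/f(p)$ has integral $1$ on $[0,\infty)$ and satisfies $\hat f(s)\le e^{-zs}$ for all $s$.

The first moment of $\hat f$ on $[0,\infty)$ is at least that of $e^{-zs}$ cut off at mass one. This equals $L(z)/z^2=\int_0^1\frac{1-s}{1-zs}\,ds$. In units of $\Delta\bar F(p)$, we obtain
$$G(k)\ge1+\frac{L(z)}{z^2},\qquad H(k)-G(k)\le\int_0^1(1-s)e^{zs}\,ds.$$
Thus $G(k)>\beta H(k)$ whenever
$$\Psi_\beta(z):=(1-\beta)\left(1+\frac{L(z)}{z^2}\right)-\beta\,\frac{e^z-1-z}{z^2}>0.$$

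Let $\beta\in\{0.724,0.725\}$. Both fractions in $\Psi_\beta$ increase with $z$. Hence $\Psi_\beta\ge1-\beta-\beta/e>0$ for $z\le-1$, and $\Psi_\beta\ge2(1-\beta)\ln2-\beta/2>0$ on $[-1,0]$. On $[0,1]$,
$$\Psi_\beta(z)=\tfrac32-2\beta+\sum_{n\ge1}\frac{1-\beta-\beta/n!}{(n+1)(n+2)}\,z^n,$$
and the coefficients are positive for $n\ge3$. The terms of degree at most two show that $\Psi_\beta>0$ on $[0,0.6]$. The terms of degree two and three show that $\Psi_\beta$ is convex on $[0.6,1]$.

Direct evaluation gives $\Psi_{0.724}(0.81)>0.00077$ and $0<\Psi'_{0.724}(0.81)<0.0012$. The tangent line at $0.81$ is thus positive on $[0.6,1]$, which proves $\gamma\ge0.724$.

Similarly, $\Psi_{0.725}(0.7)>0>\Psi_{0.725}(0.81)$. By convexity,
$$G(k)\le\gamma H(k)\quad\text{implies}\quad\xi(p(k))\ge0.7.\tag{8}$$

**Step 3: A minimizer exists.** Give the value $v$ the *rank* $\bar F(v)$, and put $I(s):=f(\bar F^{-1}(s))$. Since $I'=-f'/f$, log-concave densities correspond, up to translation, to positive concave functions $I$ on $(0,1)$; see [Bob96].

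Let $h:=1/I$. A buyer of rank $s$ trades with sellers of rank above $r(s)$, where $\int_s^{r(s)}h=sh(s)$, and $r(s)=1$ if there is no solution. Then
$$\Gamma=\int_0^1s(1-s)h(s)\,ds,\qquad\Gamma-\mathrm{EQ}_S=\int_0^1\!\int_s^{r(s)}(r(s)-t)\,h(t)\,dt\,ds.\tag{9}$$
Scaling so that $I(1/2)=1$ gives $2\min(s,1-s)\le I(s)\le2$. This family is compact under locally uniform convergence, and both expressions in (9) are continuous on it by dominated convergence. Fix a minimizer $f$.

**Step 4: The minimizer is log-affine below the lowest price.** Let $E:=G-\gamma H$. Conditioning on $a\ge k$ preserves log-concavity and the remaining sellers' prices. Hence $\int_k^{\bar a}Ef\ge0$ for every $k$, with equality at $k=\underline a$. So $E\le0$ along a sequence decreasing to $\underline a$.

By (8), $\underline a$ is finite, since otherwise the corresponding prices would tend to $-\infty$, where $\xi\le0$. Also by (8), the lowest price $p_0:=p(\underline a)$ has $z:=\xi(p_0)\ge0.7$.

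Define $\tilde f$ by replacing $\ln f$ on $[\underline a,p_0]$ with its right tangent at $p_0$, without renormalizing. Prices and $G$ are unchanged, while $H$ can only grow. So $\tilde E\le E$, strictly near $\underline a$ unless $\tilde f=f$.

The ratio $f/\tilde f$ is nondecreasing. Hence $\int\tilde Ef$ is a mixture of the tail integrals $\int_k^{\bar a}\tilde E\tilde f$, each nonnegative by the definition of $\gamma$. Since $\int Ef=0$, we conclude that $\tilde f=f$.

Put $s_1:=\bar F(p_0)$. After rescaling, $I(s)=s+c$ on $[s_1,1)$, with no kink at $s_1$. By concavity, $I'\ge1$ and $I(s)\le s+c$ everywhere. The first-order condition at $\underline a$ gives $c=(1-z)/(e^z-1+z)<0.176$.

**Step 5: The minimizer is log-affine above the lowest price.** On $(0,s_1)$, regard $\xi=sI'/I\in[0,1]$ as a function of rank, and define
$$B(s):=sI(r(s))/I(s),\qquad n(s):=r(s)-B(s).$$
The quantity $n(s)$ equals $1-N$ at the seller of rank $r(s)$. By the proof of Lemma 3.2, it is nonnegative and nondecreasing. Since $f$ is decreasing, $n(s)\le s$. The tangent bound of Step 2 gives $B(s)\le es$ and $r(s)\le(2+\xi(s))s$. Differentiating the definition of $r$ gives $r'=(2-\xi)I(r)/I$.

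Consider a perturbation $\dot h$ that vanishes on $[s_1,1)$ and has $\dot h/h$ bounded. Then $\dot r(s)=I(r(s))\bigl(s\dot h(s)-\int_s^{r(s)}\dot h\bigr)$. Differentiating (9) under the integral sign, the derivative of $\mathrm{EQ}_S-\gamma\Gamma$ is $\int_0^{s_1}s\,\phi(s)\dot h(s)\,ds$, where
$$\phi(s):=(1-\gamma)(1-s)-B(s)+\frac1s\int_{\alpha}^s(s-n(t))\,dt,\qquad\alpha:=r^{-1}(s).$$

We claim that $\phi$ is positive near $0$ and changes sign at most once. For $s\le0.091$, we have $\phi(s)\ge0.275(1-s)-es>0$.

For larger $s$, we differentiate $\phi$ and use
$$\alpha'\,(s-n(\alpha))=\frac{\alpha}{2-\xi(\alpha)},\qquad\int_\alpha^s(s-n(t))\,dt\ge(s-\alpha)(s-n(s)),\qquad n\ge0.$$
This yields
$$\phi'(s)\le\gamma-B'(s)-\frac{\alpha/s}{2-\xi(\alpha)}\le\gamma-B'(s)-\frac14,$$
where the last step uses $s\le(2+\xi(\alpha))\alpha$.

Put $\theta:=s/I(s)\ge s/(s+c)>0.34$. Since $I'\ge1$, we have $I(r)/I=\exp\int_s^rI'h\ge e^\theta$. Therefore
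$$B'=\frac{I(r)}I\bigl(1-\xi+(2-\xi)\,\theta I'(r)\bigr)\ge\theta e^\theta>0.477.$$
So $\phi'<0$ beyond $0.091$, which proves the claim. Choose $s^*\in(0,s_1]$ with $\phi>0$ on $(0,s^*)$ and $\phi<0$ on $(s^*,s_1)$.

We finish with a standard chord comparison. Let $\lambda$ be the affine function that agrees with $I$ at $s^*$ and $s_1$, or the tangent at $s_1$ if these points coincide. Set $J:=\min(\lambda,2I)$ on $(0,s_1]$ and $J:=I$ elsewhere. Then $J$ is positive and concave, with $J\ge I$ before $s^*$ and $J\le I$ after it.

Moving $I$ toward $J$ preserves concavity and has $\dot h=(I-J)/I^2$. Unless $J=I$, this strictly decreases $\mathrm{EQ}_S-\gamma\Gamma$ from zero, contradicting the definition of $\gamma$. Hence $I$ is affine on $(0,s_1]$. As there is no kink at $s_1$, we have $I(s)=s+c$ throughout.

The case $c=0$ is the exponential distribution, whose ratio is $2/e>0.725$. So $c>0$, and the minimizer is some $\zeta_z$. ∎
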